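\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ld}{\mathrm{LD}}
\newcommand{\fp}{\mathrm{FP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{A Sharp and Two-Sided Franz--Parisi Criterion for Gaussian Additive Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bandeira, El Alaoui, Hopkins, Schramm, Wein and Zadik showed that the Franz--Parisi (FP) and low-degree (LD) criteria for hardness of detection agree in Gaussian additive models. One direction of their equivalence loses a factor $1+\eps$ in the signal-to-noise ratio $\lambda$. The other needs a bounded prior and loses a logarithmic factor in the degree. We remove the loss in $\lambda$, dispense with boundedness by conditioning, and find the optimal logarithmic factor. Our main result is that the criterion also certifies \emph{easiness}. For an arbitrary prior, if FP at $D$ deviations diverges under every conditioning on an event of constant probability, then a polynomial of degree $D$ achieves strong detection at $(\sqrt2+\eps)\lambda$. The constant $\sqrt2$ is optimal. In the other direction, we show that hardness rules out all degree-$D$ polynomial threshold tests, at the cost of a factor of order $D$ in $\lambda$.
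\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Evidence that a high-dimensional testing problem is hard usually comes from one of two sources. The low-degree method bounds the norm of the likelihood ratio after projection onto polynomials \cite{Hop18,KWB19,Wei25}. Statistical physics looks for barriers in a free energy, such as the Franz--Parisi potential \cite{FP95}. Bandeira et al.\ \cite{BEH} turned the second approach into a numerical criterion, FP, and proved that it matches the low-degree criterion, LD, in Gaussian additive models.

Their equivalence leaves two questions. The first is whether its losses are real. The second is what happens when the criteria \emph{diverge}. As \cite{BEH} points out, a large value of FP or LD may be caused by rare events and need not lead to a test. Matching upper bounds have therefore been found one model at a time.

\paragraph{\bf Main Contributions}
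We address both questions for arbitrary priors on $\R^N$.
\begin{enumerate}
\item[(i)] LD-hardness implies FP-hardness with the same degree and the same $\lambda$ (Theorem~\ref{thm:ldfp}). FP-hardness at $\frac D2\log N$ deviations implies LD-hardness at degree $D$ after conditioning on an event of probability $1-o(1)$, with no bound on the signal (Corollary~\ref{cor:fpld}). The factor $\frac12\log N$ is optimal, including the constant.
\item[(ii)] If FP diverges in a way that conditioning on the signal cannot repair, then a polynomial of degree $D$ detects the signal at $(\sqrt2+\eps)\lambda$ (Theorem~\ref{thm:main}). The constant $\sqrt2$ is optimal, and $\eps$ cannot be dropped. In particular, the conditional second moment method always finds the information-theoretic threshold to within a factor $\sqrt2$ (Corollary~\ref{cor:it}).
\item[(iii)] Up to the logarithmic factor in the degree, FP determines the threshold for one-sided separation by polynomials to within a factor $2+\eps$ (Corollary~\ref{cor:equiv}). It determines the threshold for arbitrary polynomial threshold tests to within a factor of order $D$ (Theorem~\ref{thm:ptf}).
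\end{enumerate}
Section~\ref{sec:counter} proves the optimality claims in (i) and (ii). We do not know whether the factors in (iii) are optimal; see Remark~\ref{rem:open}.

\subsection{Setting and Definitions}

Let $\mu$ be a prior on $\R^N$ with all moments finite, and let $\lambda>0$. The \emph{Gaussian additive model} is the problem of testing
\[
\QQ:\ Y=Z \qquad\text{against}\qquad \PP_\lambda:\ Y=\lambda u+Z,
\]
where $Z\sim\mathcal N(0,I_N)$ and $u\sim\mu$ are independent. All parameters may depend on an index $n\to\infty$. A test achieves \emph{strong detection} if both of its error probabilities tend to $0$.

Throughout, $u,v$ are independent draws from $\mu$, and
\[ s:=\lambda^2\ip{u,v}. \]
We write $\exp^{\le D}$ and $\cosh^{\le D}$ for Taylor polynomials of degree at most $D$. The two criteria of \cite{BEH} are
\[
\ld(D,\lambda)=\E\exp^{\le D}(s),\qquad
\fp(D,\lambda)=\E\big[\one_{|\ip{u,v}|\le\delta(D)}\,e^{s}\big],
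\]
where $\delta(D)=\sup\{x\ge0:\Pr(|\ip{u,v}|\ge x)\ge e^{-D}\}$. A model is \emph{LD-hard} or \emph{FP-hard} if the corresponding quantity is $O(1)$.

We use two facts from \cite{BEH}. First,
\begin{equation}\label{eq:delta}
\Pr(|\ip{u,v}|>\delta(D))\le e^{-D}\le \Pr(|\ip{u,v}|\ge\delta(D)).
\end{equation}
Second, $\ld(D,\lambda)$ is the squared $L^2(\QQ)$ norm of the degree-$D$ projection of $d\PP_\lambda/d\QQ$, so that
\begin{equation}\label{eq:cs}
(\E_{\PP_\lambda}f)^2\le \ld(D,\lambda)\,\E_\QQ f^2\qquad\text{whenever }\deg f\le D.
\end{equation}
Note also that $\E s^k=\lambda^{2k}\|\E u^{\otimes k}\|^2\ge0$ for every $k$. Hence $\ld(D,\lambda)$ increases with $D$ and dominates each of its terms $\E s^k/k!$.

A rare part of the prior can inflate either criterion without helping any test, so a converse must allow for conditioning. We write $\ld_A$ and $\fp_A$ for the criteria of the prior $\mu(\cdot\mid A)$.

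\begin{definition}[Easiness]
The model is \emph{FP-easy at $(D,\lambda)$} if $\fp_A(D,\lambda)\to\infty$ for every sequence of Borel sets $A=A_n$ with $\liminf\mu(A)>0$. We define \emph{LD-easy} in the same way.
\end{definition}

Thus a model fails to be easy exactly when, along some subsequence, a constant fraction of the prior is hard. For symmetric priors no conditioning is needed (Remark~\ref{rem:homog}).

\begin{definition}[One-Sided Separation]
A polynomial $f$ \emph{one-sidedly separates} $\PP_\lambda$ and $\QQ$ if
\[ \E_\QQ f^2\to0\qquad\text{and}\qquad \E_{\PP_\lambda}(1-f)_+\to0. \]
\end{definition}

In that case the test $\{f>1/2\}$ achieves strong detection. Strong separation in the sense of \cite{BEH} means, after an affine change of $f$, that $\E_\QQ f^2\to0$ and $\E_{\PP_\lambda}(1-f)^2\to0$. The one-sided notion drops the penalty for overshooting under $\PP_\lambda$. Proposition~\ref{prop:strong} shows that a general converse requires such a relaxation.

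\subsection{Relation to Prior Work}

Theorems 2.4 and 2.5 of \cite{BEH} are as follows. If $\|u\|^2\le M$ on the support of $\mu$ and $D$ is odd, then
\begin{equation}\label{eq:old1}
\ld(D,\lambda)\le\fp\big(D(2+\log(1+\lambda^2M)),\lambda\big)+e^{-D}.
\end{equation}
If $D\ge D_0(\eps)$ is even and $\ld(D,(1+\eps)\lambda)\le(1+\eps)^D/(eD)$, then
\begin{equation}\label{eq:old2}
\fp(D,\lambda)\le\ld(D,(1+\eps)\lambda)+\eps.
\end{equation}
Chen, Misiakiewicz, Zadik and Zhang \cite{CMZZ} extended the criterion to other models and related it to statistical query hardness, with losses in the sample size. Tsirkas, Wang and Zadik \cite{TWZ} proved an analogue for estimation, up to polylogarithmic factors and under structural assumptions on the prior.

We know of no earlier theorem that derives a test from divergence of FP or LD for a general prior. The closest is due to Nagda and Wein \cite{NW}, building on \cite{NR}. They boost a statistic that beats the low-degree likelihood ratio into a strong test at a slightly larger $\lambda$. This requires two hypotheses on the model, a ratio-of-norms bound and large-set expansion, which they verify for the spiked Wigner model. Like them, we use that a factor $1+\eps$ in $\lambda$ is worth a factor exponential in the degree.

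Gaps of $\sqrt2$ between the second moment threshold and the true threshold are familiar from examples \cite{DJ,PWB}. The same constant appears in a conjecture of Kahane, recounted in \cite{Sha}, that subcritical Gaussian multiplicative chaos exists exactly when the covariance kernel has an exponential moment of order $1/2$ under an equivalent measure. Sufficiency is false, and Shamov \cite{Sha} proved that polynomial moments are necessary. Corollary~\ref{cor:it} is a finite-dimensional counterpart of necessity for every order below $1/2$.

Lower bounds against polynomial threshold tests are known for non-Gaussian component analysis \cite{DKLP} and random lifts \cite{Yu}. As noted in \cite{NW}, these do not cover additive Gaussian models. Other rigorous consequences of LD-hardness appear in \cite{HKK}. Our lower bound adapts the derivative estimates of Kane \cite{Kan} and Kelley and Meka \cite{KM}.

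\section{The Gaussian Additive Model}

\subsection{FP-LD Equivalence}

The first theorem removes the factor $1+\eps$ in $\lambda$ from \eqref{eq:old2}.

\begin{theorem}[LD-hard implies FP-hard]\label{thm:ldfp}
Let $D\ge2$ be an integer.
\begin{enumerate}
\item[(a)] For every $B\ge1$ there is a constant $C(B)$, depending only on $B$, such that $\ld(D,\lambda)\le B$ implies
\[ \fp(D,\lambda)-1\le C(B)\,(\ld(D,\lambda)-1). \]
\item[(b)] If $D\to\infty$ and $\log\ld(D,\lambda)=o(\sqrt D)$, then this holds with $2+o(1)$ in place of $C(B)$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:pf-ldfp}. Bounds of the forms $O(1)$ and $1+o(1)$ thus both pass from LD to FP. Applying (a) to conditioned priors shows that \emph{FP-easy implies LD-easy} at the same $(D,\lambda)$.

\begin{theorem}[FP-hard implies LD-hard]\label{thm:fpld}
Let $D$ be odd, let $\tilde D,\tau>0$, and put $A=\{u:\lambda^2\|u\|^2\le\tau\}$.
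\begin{enumerate}
\item[(a)] If $\mu(A)>0$, then $\mu(A)^2\,\ld_A(D,\lambda)\le\fp(\tilde D,\lambda)+e^{-\tilde D}\exp^{\le D}(\tau)$.
\item[(b)] Let $\eta\in(0,1)$ and $B>0$. If $\tilde D\ge\frac32\log N+\log(4/\eta^2)$, $\fp(\tilde D,\lambda)\le B$ and $\tau=(6B/\eta^2)^{1/3}\sqrt N$, then $\mu(A)\ge1-\eta$.
\end{enumerate}
\end{theorem}

Part (a) is the argument of \cite{BEH}, and it recovers \eqref{eq:old1} when $\tau=\lambda^2M$. The new point is (b): FP-hardness itself forces most of the prior to be bounded.

\begin{proof}
Let $G$ be the event $|\ip{u,v}|\le\delta(\tilde D)$. By \eqref{eq:delta}, $\Pr(G^c)\le e^{-\tilde D}$.

(a) On $G$ we use $\exp^{\le D}(s)\le e^s$, which holds for odd $D$ by Taylor's theorem. On $G^c$ we use $|s|\le\tau$, which holds for $u,v\in A$.

(b) Suppose $\mu(A^c)>\eta$. Let $\E'$ denote expectation given $u,v\in A^c$. Put $\hat u=u/\|u\|$ and $c=\ip{\hat u,\hat v}$. The matrix $\E'\hat u\hat u^\top$ has trace $1$, so $\E'c^2=\|\E'\hat u\hat u^\top\|_F^2\ge1/N$. Also $\E'c^3=\|\E'\hat u^{\otimes3}\|^2\ge0$. Therefore
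\[ N^{-3/2}\le\E'|c|^3=2\E'c_+^3-\E'c^3\le2\E'c_+^3 . \]
For $u,v\in A^c$ we have $c_+^3\le s_+^3/\tau^3\le1.35\,e^s/\tau^3$. Using this on $G$ and $c_+\le1$ on $G^c$ gives
\[ \E'c_+^3\le\eta^{-2}\big(1.35\,B/\tau^3+e^{-\tilde D}\big)\le(0.225+0.25)\,N^{-3/2}, \]
a contradiction.
\end{proof}

\begin{corollary}\label{cor:fpld}
Let $D,N\to\infty$ with $D$ odd, and put $\tilde D=\frac D2\log N$. If $\fp(\tilde D,\lambda)=O(1)$, then there are sets $A$ with $\mu(A)\to1$ and
\[ \ld_A(D,\lambda)\le\fp(\tilde D,\lambda)+o(1). \]
Consequently, LD-easy at $(D,\lambda)$ implies FP-easy at $(\tilde D,\lambda)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:fpld} with $\tau=K\sqrt N$ and $K=(6B/\eta^2)^{1/3}$. The error term is
\[ N^{-D/2}\exp^{\le D}(K\sqrt N)\le K^D/D!+e^K/\sqrt N, \]
which tends to $0$ if $\eta\to0$ slowly enough. For the last statement, apply the first to an FP-hard conditioning of $\mu$, along a subsequence.
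\end{proof}

Some conditioning is unavoidable here: a sufficiently rare and distant atom makes LD arbitrarily large without making FP large.

\subsection{FP-Easy Implies a Low-Degree Test}

We now state the main result.

\begin{theorem}[FP-easy implies detection]\label{thm:main}
Fix $\eps>0$ and let $D\ge2$ be even. Suppose the model is FP-easy at $(D,\lambda)$, or more generally LD-easy at $(D,\lambda)$.
\begin{enumerate}
\item[(a)] If $\lambda'\ge(\sqrt2+\eps)\lambda$, there is a polynomial $g$ of degree at most $D$ with
\[ \E_\QQ g^2\to0\qquad\text{and}\qquad\PP_{\lambda'}(|g|\ge1)\to1. \]
In particular, the test $\{|g|\ge1\}$ achieves strong detection.
\item[(b)] If $\lambda'\ge(2+\eps)\lambda$, there is a nonnegative polynomial of degree at most $2D$ that one-sidedly separates $\PP_{\lambda'}$ and $\QQ$.
\end{enumerate}
\end{theorem}

The test in (a) can be evaluated with $N^{O(D)}$ arithmetic operations. Its coefficients depend on the prior, and we make no claim about the cost of finding them.

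Theorem~\ref{thm:main} follows from a non-asymptotic statement, which splits every prior into a hard part and a detectable part. Both are proved in Section~\ref{sec:pf-main}.

\begin{theorem}[Decomposition of the prior]\label{thm:dec}
Let $D\ge2$ be even, $t\in(0,1]$, $S>1$ and $r\in\{2,4\}$. There are a Borel set $A$ and a sum $f$ of squares of polynomials of degree at most $D$, with $\E_\QQ f^{r/2}\le1$, such that:
\begin{enumerate}
\item[(a)] if $\mu(A)>0$, then $\ld_A(D,\lambda)\le 24S^2/(t^2\mu(A))$;
\item[(b)] for every $u\notin A$ and every $\lambda'\ge\sqrt r\,(1+t)^2\lambda$,
\[ \Pr\nolimits_Z\big(f(\lambda'u+Z)\le S\big)\le S^{-t^2/2}. \]
\end{enumerate}
\end{theorem}

\paragraph{\bf Proof techniques}
Divergence of LD provides a polynomial $p$ of small norm that is large at the noiseless signal $\lambda u$. The usual next step is to bound the variance of a test statistic under $\PP_\lambda$, which requires knowledge of the model. We instead add \emph{imaginary} noise to the observation and evaluate $p(Y+iZ')$. The total noise $Z+iZ'$ is invariant under multiplication by $e^{i\theta}$. Since $\log|p|$ is subharmonic on complex lines, such noise cannot decrease it on average. A little extra smoothing makes the logarithm Lipschitz, and Gaussian concentration then gives a bound with high probability. The only substantial cost is that the noise variance doubles under $\QQ$, which is the source of $\sqrt2$.

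\begin{remark}[Symmetric priors]\label{rem:homog}
Suppose the law of $\ip{u,v}$, for $v\sim\mu$, is the same for all $u$ in the support. This holds for the transitive priors of \cite{BEH}, including tensor PCA with a spherical or Rademacher spike. With $K_u$ as in Section~\ref{sec:basic}, we then have $\ip{\E[K_u\mid A],\E K_u}=\|\E K_u\|^2$. Cauchy--Schwarz gives $\ld_A\ge\ld$ for every $A$. Hence Theorem~\ref{thm:main} applies as soon as $\fp(D,\lambda)\to\infty$ or $\ld(D,\lambda)\to\infty$.
\end{remark}

\begin{corollary}[FP characterizes separation]\label{cor:equiv}
Fix $\eps>0$, let $D,N\to\infty$ with $D$ even, and put $\lambda'=(2+\eps)\lambda$. Each statement implies the next.
\begin{enumerate}
\item[(i)] The model is FP-easy at $(D,\lambda)$.
\item[(ii)] A polynomial of degree at most $2D$ one-sidedly separates $\PP_{\lambda'}$ and $\QQ$.
\item[(iii)] The model is FP-easy at $((D+\frac12)\log N,\lambda')$.
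\end{enumerate}
\end{corollary}

\begin{proof}
The first implication is Theorem~\ref{thm:main}(b). Let $f$ be as in (ii), and let $\liminf\mu(A)>0$. Then
\[ \E_{\PP_{\lambda'}}[f\mid u\in A]\ge1-\E_{\PP_{\lambda'}}(1-f)_+/\mu(A)\to1 . \]
Since $\E_\QQ f^2\to0$, \eqref{eq:cs} gives $\ld_A(2D,\lambda')\to\infty$. Now apply Corollary~\ref{cor:fpld} at degree $2D+1$.
\end{proof}

\begin{corollary}[The second moment method is tight up to $\sqrt2$]\label{cor:it}
Fix $\eps>0$. If $\E[e^s\mid u,v\in A]\to\infty$ whenever $\liminf\mu(A)>0$, then strong detection is possible at $(\sqrt2+\eps)\lambda$. Otherwise it is impossible at $\lambda$.
\end{corollary}

\begin{proof}
Choose balls $U$ with $\mu(U)\to1$, and even $D$ so large that $\exp^{\le D}(s)\ge e^s-1$ for $u,v\in U$. Then $\mu(\cdot\mid U)$ is LD-easy, and Theorem~\ref{thm:main}(a) applies. The second statement is the usual second moment bound, since $\E[e^s\mid u,v\in A]$ is the squared norm of the conditioned likelihood ratio.
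\end{proof}

\subsection{FP-Hard Implies Failure of Threshold Tests}

Inequality \eqref{eq:cs} does not rule out tests like the one in Theorem~\ref{thm:main}(a). The next theorem does, at a smaller signal-to-noise ratio. It is proved in Section~\ref{sec:pf-ptf}.

\begin{theorem}[LD-hard implies threshold tests fail]\label{thm:ptf}
There is a universal constant $C$ such that, for all $\lambda,\lambda'>0$ and every polynomial $g$ of degree at most $D$,
\[ \big|\PP_{\lambda'}(g>0)-\QQ(g>0)\big|\le C\,\ld(2D,\lambda)^{1/8}\,(D\lambda'/\lambda)^{1/2}. \]
\end{theorem}

Suppose $D,N\to\infty$ and the model is FP-hard at $((D+\frac12)\log N,\lambda)$. By Corollary~\ref{cor:fpld} and Theorem~\ref{thm:ptf}, every degree-$D$ threshold test has vanishing advantage at any $\lambda'=o(\lambda/D)$. If only a constant fraction of the prior is FP-hard, the same argument rules out strong detection by such tests. Together with Theorem~\ref{thm:main}, this shows that FP locates the threshold for polynomial threshold tests of polylogarithmic degree up to polylogarithmic factors.

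\begin{remark}[What remains open]\label{rem:open}
We do not know whether the constant $2$ in Theorem~\ref{thm:main}(b) can be lowered to $\sqrt2$, or whether the factor $D$ in Theorem~\ref{thm:ptf} can be replaced by a constant. We also do not know whether strong separation is achievable at a constant multiple of $\lambda$ for transitive priors.
\end{remark}

\section{Counterexamples}\label{sec:counter}

The following examples show that the losses in Theorem~\ref{thm:ldfp}(b), Corollary~\ref{cor:fpld} and Theorem~\ref{thm:main}(a) cannot be reduced. The first is the classical sparse mean model (see \cite{DJ}); we include the short proof.

\begin{proposition}[The constants $2$ and $\sqrt2$ are optimal]
Let $\mu$ be uniform on the standard basis of $\R^N$, with $N\to\infty$.
\begin{enumerate}
\item[(a)] If $N=\lfloor e^D\rfloor$ and $\lambda^2=D$, then $\fp(D,\lambda)\to2$ and $\ld(D,\lambda)\to3/2$.
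\item[(b)] If $D=2\lceil\log N\rceil$ and $\lambda^2=\log N+(\log N)^{1/4}$, then the model is FP-easy at $(D,\lambda)$. Yet no test of any kind achieves strong detection at $\sqrt2\lambda$, and for fixed $c<\sqrt2$ every test has vanishing advantage at $c\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $\delta(D)=1$ under every conditioning. For (a), we have $\fp=1+(e^D-1)/N$ and $\ld=1+(\exp^{\le D}(D)-1)/N$. The central limit theorem for the Poisson law gives $e^{-D}\exp^{\le D}(D)\to1/2$.

For (b), we have $\fp_A\ge e^{\lambda^2}/N\to\infty$. At signal-to-noise ratio $\sigma$, the likelihood ratio is $L=\frac1N\sum_ie^{\sigma Y_i-\sigma^2/2}$, and the least possible sum of errors is $\E_\QQ\min(L,1)$. Let $L'\le L$ keep only the terms with $Y_i\le\sigma+b$. Writing $\Phi$ for the standard normal distribution function,
\[ \E_\QQ L'=\Phi(b),\qquad \mathrm{Var}_\QQ L'\le e^{\sigma^2/2+b\sigma}/N. \]
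If the variance tends to $0$, the sum of errors is at least $\Phi(b)-o(1)$. This happens with $b=-1$ when $\sigma=\sqrt2\lambda$, and with every fixed $b$ when $\sigma=c\lambda$.
\end{proof}

\begin{proposition}[The factor $\frac12\log N$ is optimal]
Fix $\beta>0$ and $c\ge0$ with $\beta+c<1/2$. Let $D\to\infty$ be odd with $D=N^{o(1)}$, and let $\lambda^2=\sqrt N$. There are priors on the unit sphere with $\fp(\beta D\log N,\lambda)\le\sqrt e$ that are LD-easy at $(D-1,N^{-c/2}\lambda)$.
\end{proposition}

\begin{proof}
Draw $m=\lfloor N^{\beta D}\rfloor+1$ independent uniform unit vectors $u_1,\dots,u_m$. For $i\ne j$ we have $\E\exp(\sqrt N\ip{u_i,u_j})\le\sqrt e$. So we can fix an outcome in which no two vectors are parallel and
\[ m^{-2}\sum_{i\ne j}\exp(\sqrt N\ip{u_i,u_j})\le\sqrt e. \]
Let $\mu$ be uniform on these vectors. Since $1/m<N^{-\beta D}$, \eqref{eq:delta} gives $\delta(\beta D\log N)<1$. The diagonal pairs are therefore excluded from FP, which proves the bound. On the other hand, keeping only the diagonal pairs in the term of even degree $D-1$ gives, for every $A$,
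\[ \ld_A(D-1,N^{-c/2}\lambda)\ge\frac{N^{(1/2-c)(D-1)}}{m\,(D-1)!}=N^{(1/2-c-\beta-o(1))D}\to\infty.\qedhere \]
\end{proof}

By Theorem~\ref{thm:main}, degree-$D$ tests succeed for these priors. So an equivalence without the logarithm is false, even if one gives up a small power of $N$ in $\lambda$.

\begin{proposition}[Strong separation can fail]\label{prop:strong}
Let $N=1$, $D\ge2$ and $K/D^2\to\infty$. Let $\mu$ be uniform on $\{K,K^2,\dots,K^{8D}\}$. The model is FP-easy at $(2,1)$, but no polynomial of degree at most $D$ strongly separates $\PP_{\lambda'}$ and $\QQ$ for any $\lambda'\ge1$.
\end{proposition}

\begin{proof}
Easiness holds because $s\ge K^2$ always. Suppose $f\to0$ in $L^2(\QQ)$ and $f\to1$ in $L^2(\PP_{\lambda'})$. For large $n$, there is $y_0\in[-1,1]$ with $|f(y_0)|\le1/2$. Also, for at least $7D$ values of $j$, there is a point within distance $1$ of $\lambda'K^j$ at which $|f-1|\le1/10$. Since $f'$ has fewer than $D$ zeros, $f$ is monotone between some two consecutive such points $y<y'$. Thus $|f-1|\le1/10$ on $[y,y']$, where $y\ge1$ and $y'\ge Ky/2$.

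Chebyshev's extremal inequality says that a degree-$D$ polynomial bounded by $1$ on $[-1,1]$ is bounded by $e^{D\sqrt{2x}}$ at $\pm(1+x)$. After rescaling $[y,y']$, it gives $|f(y_0)-1|\le\frac1{10}e^{O(D/\sqrt K)}$, a contradiction.
\end{proof}

\section{Proofs for the Gaussian Additive Model}

\subsection{Basic Facts}\label{sec:basic}

For a polynomial $q=\sum_\alpha c_\alpha x^\alpha$, possibly with complex coefficients, define the Fock norm \cite{Bar} by $\|q\|^2=\sum_\alpha\alpha!\,|c_\alpha|^2$. Let $\xi=(W+iW')/\sqrt2$, where $W,W'\sim\mathcal N(0,I_N)$ are independent. The monomials $\xi^\alpha$ are orthogonal and $\E|\xi^\alpha|^2=\alpha!$, so
\begin{equation}\label{eq:fock}
\|q\|^2=\E|q(\xi)|^2 .
\end{equation}
In particular the norm is rotation invariant. If $q=\ip{M,x^{\otimes d}}$ for a real symmetric tensor $M$, then $\|q\|^2=d!\,\|M\|_F^2$.

Put $K_u(x)=\exp^{\le D}(\lambda\ip{u,x})$. Comparing coefficients shows that $\ip{q,K_u}=q(\lambda u)$ for real $q$ of degree at most $D$. Hence $\|\E K_u\|^2=\ld(D,\lambda)$, and
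\begin{equation}\label{eq:repro}
|\E\,q(\lambda u)|\le\ld(D,\lambda)^{1/2}\,\|q\|\qquad\text{whenever }\deg q\le D.
\end{equation}

The first part of the next lemma is a special case of holomorphic hypercontractivity \cite{Jan}.

\begin{lemma}\label{lem:fock}
\begin{enumerate}
\item[(a)] If $q$ is real and homogeneous of degree $d$, then $\|q^2\|\le2^d\|q\|^2$.
\item[(b)] If $\deg q\le d$ and $h\in\R^N$ is a unit vector, then $\|\partial_hq\|\le\sqrt d\,\|q\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Symmetrization does not increase the Frobenius norm. So $\|q^2\|^2\le(2d)!\,\|M\|_F^4=\binom{2d}{d}\|q\|^4\le4^d\|q\|^4$.

(b) Rotate so that $h=e_1$. Then $\|\partial_1q\|^2=\sum_\alpha\alpha_1\,\alpha!\,|c_\alpha|^2\le d\|q\|^2$.
\end{proof}

We also use Gaussian concentration \cite[Theorem 5.6]{BLM}: if $X$ is an $\ell$-Lipschitz function of a standard Gaussian vector, then $\Pr(X\le\E X-y)\le e^{-y^2/(2\ell^2)}$ for $y\ge0$.

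\subsection{Proof of Theorem~\ref{thm:ldfp}: LD-Hard Implies FP-Hard}\label{sec:pf-ldfp}

Let $m=2\lfloor D/2\rfloor$ and $\delta=\delta(D)$, and suppose $\ld(D,\lambda)\le B$. As in \cite{BEH}, we first bound $\delta$. Since $m$ is even, \eqref{eq:delta} gives
\[ B\ge\E s^m/m!\ge e^{-D}(\lambda^2\delta)^m/m!. \]
Using $D\le m+1$ and $m!\le m^{m+1}e^{1-m}$, we obtain
\[ \lambda^2\delta\le x:=m\,(e^2mB)^{1/m}. \]
Define
\[ h(y)=\sum_{k=2}^m\frac{y^k}{k!},\qquad
\kappa=\frac{e^x-1-x}{h(x)}=\frac{\Pr(\mathrm{Poi}(x)\ge2)}{\Pr(2\le\mathrm{Poi}(x)\le m)}\ge1. \]
We claim that
\begin{equation}\label{eq:point}
\one_{|y|\le x}\,e^y\le1+y+\kappa h(y)\qquad\text{for all }y\in\R.
\end{equation}
For $y\le0$, Taylor's theorem gives $1+y+h(y)\ge e^y\ge1+y$. Thus $h(y)\ge0$, and \eqref{eq:point} follows. For $0<y\le x$, it holds because
\[ \frac{e^y-1-y}{h(y)}=1+\frac{\sum_{k>m}y^{k-m}/k!}{\sum_{k=2}^m y^{k-m}/k!} \]
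increases with $y$. For $y>x$ it is trivial.

Take $y=s$ and average. Since $\E s\ge0$ and $\kappa\ge1$,
\[ \fp(D,\lambda)-1\le\kappa\,\E[s+h(s)]=\kappa\,(\ld(m,\lambda)-1)\le\kappa\,(\ld(D,\lambda)-1). \]
If $m\to\infty$ and $\log B=o(\sqrt m)$, then $x=m+o(\sqrt m)$, and $\kappa\to2$ by the central limit theorem. This proves (b). For fixed $B$, the numbers $\kappa$ form a convergent sequence in $m$ and so are bounded. This proves (a). \qed

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:dec}: FP-Easy Implies a Test}\label{sec:pf-main}

The first step finds a polynomial that is large on the noiseless signal outside a hard set. The argument is in the spirit of equilibrium measures in potential theory.

\begin{lemma}\label{lem:equil}
Let $D\ge2$ be even and $T>0$. There are a Borel set $A$ and a real polynomial $p$ of degree at most $D$, with $\|p\|\le1$, such that $p(\lambda u)\ge\sqrt{T/2}$ for all $u\notin A$. If $\mu(A)>0$, then $\ld_A(D,\lambda)\le3T/\mu(A)$.
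\end{lemma}

\begin{proof}
Let $\mathcal H$ be the space of real even polynomials of degree at most $D$, with the Fock inner product. Put $C_u(x)=\cosh^{\le D}(\lambda\ip{u,x})$, so that $\ip{q,C_u}=q(\lambda u)$ for $q\in\mathcal H$. Let $w:\R\to[0,1]$ equal $1$ on $(-\infty,T]$, equal $0$ on $[2T,\infty)$, and be linear in between. Put $\ell(y)=\int_y^\infty w\ge0$. The function
\[ J(q)=\tfrac12\|q\|^2+\E\,\ell(q(\lambda u)) \]
is continuously differentiable on $\mathcal H$, because $\E\|C_u\|<\infty$. It tends to infinity with $\|q\|$, so it has a minimizer $q$. The gradient vanishes there, which means
\begin{equation}\label{eq:crit}
q=\E_v\big[w(q(\lambda v))\,C_v\big].
\end{equation}
Taking the inner product with $q$ gives $\|q\|^2=\E[w(q(\lambda v))\,q(\lambda v)]\le2T$. Set $p=q/\sqrt{2T}$ and $A=\{u:q(\lambda u)\le T\}$. This proves the first claim.

For $u\in A$, evaluate \eqref{eq:crit} at $\lambda u$. Since $\cosh^{\le D}\ge0$ and $w(q(\lambda v))=1$ for $v\in A$,
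\[ T\ge q(\lambda u)\ge\E_v\big[\one_A(v)\cosh^{\le D}(s)\big]. \]
Averaging over $u\in A$ gives $\E[\cosh^{\le D}(s)\mid u,v\in A]\le T/\mu(A)$. For odd $k<D$, the AM--GM inequality gives
\[ \frac{|s|^k}{k!}\le\frac1{\sqrt2}\left(\frac{s^{k-1}}{(k-1)!}+\frac{s^{k+1}}{(k+1)!}\right). \]
Hence $\exp^{\le D}(s)\le3\cosh^{\le D}(s)$, which proves the second claim.
\end{proof}

The second step, which is the heart of the proof, makes a homogeneous polynomial robust to noise.

\begin{lemma}[Complex smoothing]\label{lem:smooth}
Let $q\ne0$ be a real homogeneous polynomial of degree $d$, and let $t>0$. With $W,W'\sim\mathcal N(0,I_N)$ independent, define
\[ F(y)=\E\,\big|q\big(y+\sqrt t\,W+i\sqrt{1+t}\,W'\big)\big|^2,\qquad y\in\R^N. \]
\begin{enumerate}
\item[(a)] $F$ is a finite sum of squares of real polynomials of degree at most $d$.
\item[(b)] $\|F\|_{L^{r/2}(\QQ)}\le(r(1+t))^d\|q\|^2$ for $r\in\{2,4\}$.
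\item[(c)] $\log F$ is $\sqrt{2d/t}$-Lipschitz.
\item[(d)] $\E\log F(x+Z)\ge\log q(x)^2$ for every $x\in\R^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Splitting into real and imaginary parts shows that $F$ is an average of such squares. So it is a positive semidefinite quadratic form in the monomials of degree at most $d$.

(b) The vector $\zeta=Z+\sqrt t\,W+i\sqrt{1+t}\,W'$ has the law of $\sqrt{2(1+t)}\,\xi$. By \eqref{eq:fock} and homogeneity,
\[ \E_\QQ F=\E|q(\zeta)|^2=(2(1+t))^d\|q\|^2. \]
By Jensen's inequality and Lemma~\ref{lem:fock}(a),
\[ \E_\QQ F^2\le\E|q(\zeta)|^4=(2(1+t))^{2d}\|q^2\|^2\le(4(1+t))^{2d}\|q\|^4. \]

(c) For $z\in\mathbb C^N$, let $q_z(w)=q(z+\sqrt{2t}\,w)$ and $G(z)=\|q_z\|^2>0$. By \eqref{eq:fock}, $F(y)=\E\,G(y+iZ')$ with $Z'\sim\mathcal N(0,I_N)$. For a real unit vector $h$, the derivative of $q_z$ with respect to $z$ in direction $h$ is $(2t)^{-1/2}\partial_hq_z$. Lemma~\ref{lem:fock}(b) therefore gives
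\[ |\partial_hG(z)|\le2(2t)^{-1/2}\|q_z\|\,\|\partial_hq_z\|\le\sqrt{2d/t}\;G(z). \]
Averaging over $Z'$ gives $|\partial_hF|\le\sqrt{2d/t}\,F$.

(d) We may assume $q(x)\ne0$. By concavity of the logarithm, and because $e^{i\theta}\zeta$ has the same law as $\zeta$,
\[ \E\log F(x+Z)\ge\E\log|q(x+\zeta)|^2=\E\,\frac1{2\pi}\int_0^{2\pi}\log|q(x+e^{i\theta}\zeta)|^2\,d\theta. \]
Fubini's theorem applies because the positive part of the integrand is integrable. For fixed $\zeta$, the map $z\mapsto q(x+z\zeta)$ is a polynomial in one complex variable. By Jensen's formula, the circle average is at least $\log q(x)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Apply Lemma~\ref{lem:equil} with $T=8S^2/t^2$. This gives (a), along with a polynomial $p$ such that $p(\lambda u)\ge2S/t$ for $u\notin A$. Write $p=\sum_dp_d$ in homogeneous parts. Let $F_d$ be the smoothing of $p_d$ from Lemma~\ref{lem:smooth}, with $F_d=0$ if $p_d=0$. Define
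\[ f=\sum_{d=0}^D(r(1+t))^{-d}F_d. \]
By parts (a) and (b) of that lemma, $f$ is a sum of squares and $\|f\|_{L^{r/2}(\QQ)}\le\sum_d\|p_d\|^2\le1$.

Fix $u\notin A$. Since $\sum_{d\ge0}(1+t)^{-d}\le2/t$, some $d$ satisfies $|p_d(\lambda u)|\ge S(1+t)^{-d}$. Here $d\ge1$, because $|p_0|\le1<S$. Since $(\lambda'/\lambda)^2\ge r(1+t)^4$, homogeneity gives
\[ (r(1+t))^{-d}\,p_d(\lambda'u)^2\ge(1+t)^{3d}\,p_d(\lambda u)^2\ge S^2(1+t)^d. \]
Hence the event $f(\lambda'u+Z)\le S$ implies
\[ \log F_d(\lambda'u+Z)\le\log p_d(\lambda'u)^2-y,\qquad y:=\log S+d\log(1+t). \]
By Lemma~\ref{lem:smooth}(c),(d) and Gaussian concentration, this has probability at most $\exp(-ty^2/(4d))$. Finally,
\[ y^2\ge4d\log(1+t)\log S\ge2dt\log S, \]
which gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:ldfp} we may assume the model is LD-easy. Take $r=2$ for (a) and $r=4$ for (b). Fix $t\in(0,1]$ with $\sqrt r(1+t)^2\le\sqrt r+\eps$.

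For each fixed $S$, the sets $A$ from Theorem~\ref{thm:dec} satisfy $\mu(A)\to0$. Otherwise, along a subsequence, $\mu(A)$ would be bounded below and $\ld_A$ bounded above, contradicting easiness. So we can let $S\to\infty$ slowly enough that $\mu(A)\to0$ still holds. Then
\[ \PP_{\lambda'}(f\le S)\le\mu(A)+S^{-t^2/2}\to0. \]

For $r=4$, the nonnegative polynomial $f/S$ satisfies $\E_\QQ(f/S)^2\le S^{-2}$ and $\E_{\PP_{\lambda'}}(1-f/S)_+\le\PP_{\lambda'}(f\le S)$. This proves (b).

For $r=2$, write $f=\sum_jg_j^2$ with $\deg g_j\le D$. Let $g=S^{-1/4}\sum_j\gamma_jg_j$, where the $\gamma_j$ are independent standard Gaussians. For each fixed $y$ we have $g(y)\sim\mathcal N(0,f(y)/\sqrt S)$. So if $f(y)>S$, then $\Pr_\gamma(|g(y)|<1)\le S^{-1/4}$. Therefore
\[ \E_\gamma\big[\E_\QQ g^2+\PP_{\lambda'}(|g|<1)\big]\le S^{-1/2}+S^{-1/4}+\PP_{\lambda'}(f\le S)\to0. \]
Fixing a value of $\gamma$ that does at least as well as the average proves (a).
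\end{proof}

\subsection{Proof of Theorem~\ref{thm:ptf}: Failure of Threshold Tests}\label{sec:pf-ptf}

In this section, norms of vectors and tensors are Euclidean, and $C_1,C_2,\dots$ are universal constants. The next lemma is a version of the relative anticoncentration bounds of \cite{Kan,KM} with linear dependence on the degree. The idea of restricting to a random circle is Kane's.

\begin{lemma}\label{lem:deriv}
If $h:\R^N\to\R^m$ is a nonzero polynomial map of degree at most $D$, then
\[ \E\big(\|\nabla h(Z)\|/\|h(Z)\|\big)^{1/2}\le C_1\sqrt D. \]
\end{lemma}

\begin{proof}
We first show that every nonzero trigonometric polynomial $\varphi$ of degree at most $D$ satisfies
\begin{equation}\label{eq:trig}
\frac1{2\pi}\int_0^{2\pi}|\varphi'/\varphi|^{1/2}\,d\theta\le5\sqrt D.
\end{equation}
With $z=e^{i\theta}$, the function $z^D\varphi$ is a polynomial in $z$ with at most $2D$ roots $z_j$, and
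\[ \varphi'/\varphi=i\Big(-D+\sum_j\frac z{z-z_j}\Big). \]
Write the summand as $1/(1-z_j\bar z)$ if $|z_j|\le1$, and as $1-1/(1-z/z_j)$ otherwise. This gives $|\varphi'/\varphi|\le D+|\Psi_1(\bar z)|+|\Psi_2(z)|$, where each $\Psi_k(w)$ is a sum of at most $2D$ terms $1/(1-aw)$ with $|a|\le1$.

A nonempty sum $\Psi$ of this form has positive real part on the open unit disc. So $|\Psi|^{1/2}\le\sqrt2\,\mathrm{Re}\,\Psi^{1/2}$ there, and the right side is harmonic. By the mean value property and Fatou's lemma, the mean of $|\Psi|^{1/2}$ on the unit circle is at most $\sqrt{2\Psi(0)}\le2\sqrt D$. This proves \eqref{eq:trig}.

Apply \eqref{eq:trig} to $\varphi(\theta)=\ip{\gamma,h(Z\cos\theta+W\sin\theta)}$, where $\gamma,Z,W$ are independent standard Gaussian vectors. By rotation invariance, $(\varphi'(\theta),\varphi(\theta))$ has the same law for all $\theta$. Hence
\[ \E|a/b|^{1/2}\le5\sqrt D,\qquad\text{where } a=\gamma^\top\nabla h(Z)\,W,\quad b=\ip{\gamma,h(Z)}. \]
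Now condition on $Z$, and put $J=\|\nabla h(Z)\|$. Then $\E a^2=J^2$ and $\E a^4\le9J^4$. The Paley--Zygmund inequality gives $\E|a|^{1/4}\ge cJ^{1/4}$ for a universal $c>0$. By Cauchy--Schwarz,
\[ c^2J^{1/2}\le\E|a/b|^{1/2}\cdot\E|b|^{1/2}\le\E|a/b|^{1/2}\cdot\|h(Z)\|^{1/2}. \]
Divide by $\|h(Z)\|^{1/2}$ and average over $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptf}]
We may assume $g$ is nonconstant. We show that $g(Z+\lambda'u)$ and $g(Z)$ usually have the same sign. Let $n_k=\|\nabla^kg(Z)\|$, which is almost surely positive for $k\le\deg g$. For $1\le j\le\deg g$ put $R_j=n_j/(Dn_{j-1})$, and let
\[ V=\sum_jj^{-5/4}R_j^{1/2}. \]
Lemma~\ref{lem:deriv}, applied to each $\nabla^{j-1}g$, gives $\E V\le C_2$. By the AM--GM inequality,
\[ (R_1\cdots R_k)^{1/(2k)}\le\frac1k\sum_{j\le k}R_j^{1/2}\le k^{1/4}V. \]
Using $k^k\le e^kk!$, we get
\begin{equation}\label{eq:nk}
n_k\le(\sqrt e\,DV^2)^k\,\sqrt{k!}\;|g(Z)|.
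\end{equation}

Fix $Z$, and let $B=\ld(2D,\lambda)\ge1$. The $k$th Taylor term $q_k(x)=\ip{\nabla^kg(Z),x^{\otimes k}}/k!$ has squared Fock norm $n_k^2/k!$. By \eqref{eq:repro} at degree $2D$ and Lemma~\ref{lem:fock}(a),
\[ \E_u\,q_k(\lambda u)^2\le\sqrt B\,\|q_k^2\|\le\sqrt B\,2^kn_k^2/k!. \]
Put $\rho=\sqrt{2e}\,DV^2\lambda'/\lambda$. Homogeneity and \eqref{eq:nk} give
\[ \E_u|g(Z+\lambda'u)-g(Z)|\le\sum_{k\ge1}\E_u|q_k(\lambda'u)|\le B^{1/4}|g(Z)|\sum_{k\ge1}\rho^k. \]
If $\rho\le1/2$, Markov's inequality shows that the signs differ with probability at most $2B^{1/4}\rho$ over $u$. This bound is trivial if $\rho>1/2$. A probability that is at most $y$ is also at most $\sqrt y$. Averaging over $Z$, the signs therefore differ with probability at most
\[ \E\,(2B^{1/4}\rho)^{1/2}\le C_3\,B^{1/8}(D\lambda'/\lambda)^{1/2}\,\E V. \]
Since $\E V\le C_2$, the theorem follows.
\end{proof}

\end{document}
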